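# A short proof of the Barron–Erdoğan–Harris theorem on Fourier decay over hyperbolic paraboloids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all the bounds in the main theorem of Barron, Erdoğan and Harris on averaged Fourier decay of fractal measures over hyperbolic paraboloids. The main new step is a direct proof of the required weighted bilinear estimate by $TT^*$ and Cauchy–Schwarz. It replaces the Wolff–Tao wave packet argument. The remaining induction on scales is run on weights and needs no dyadic pigeonholing. In the cases where the theorem determines the decay rate for every $\alpha$, the proof uses no restriction or decoupling theorem.

## 1. Introduction

Let $d\ge3$, $n=d-1$ and $1\le m\le n/2$. For $\xi=(\xi^+,\xi^-)\in\mathbb R^{n-m}\times\mathbb R^m$ put
$$M\xi=(\xi^+,-\xi^-),\qquad Q(\xi)=\xi\cdot M\xi,\qquad \Gamma(\xi)=(\xi,Q(\xi)),\qquad Eg(z)=\int e^{iz\cdot\Gamma(\xi)}g(\xi)\,d\xi .$$
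For $0<\alpha<d$, let $\beta=\beta(\alpha,\mathbb H^{d-1}_m)$ be the supremum of the numbers $b$ such that
$$\int_{|\xi|\le1}|\widehat\mu(R\Gamma(\xi))|^2\,d\xi\le C_bR^{-b}I_\alpha(\mu),\qquad I_\alpha(\mu)=\iint\frac{d\mu(z)\,d\mu(z')}{|z-z'|^\alpha},\tag{1}$$
for all $R>1$ and all finite positive measures $\mu$ on the unit ball of $\mathbb R^d$. Here $d\xi$ is comparable to surface measure.

**Theorem 1** (Barron–Erdoğan–Harris [BEH, Theorem 1]).

(i) $\max\{\min(\alpha,\frac{d-1}2),\ \alpha-1\}\le\beta\le\alpha$.

(ii) If $\alpha\ge d-m-1$, then $\displaystyle\beta\le\alpha-1+\frac{\max(d-m-\alpha,0)}{d-2m}$.

(iii) If $m<\frac{d-1}2$ and $\frac{d-1}2<\alpha<\frac d2+1$, then $\displaystyle\beta\ge\frac\alpha2+\frac d4-\frac12$.

(iv) For every integer $0\le j\le m-1$, $\displaystyle\ \beta\ge\alpha-\max\Big\{\frac{\alpha}{d-j},\frac{\alpha-j}{d-j-m}\Big\}$.

This form contains every assertion of the original. For $\alpha\le d-m$ the bound in (ii) equals $\alpha-\frac{\alpha-m}{d-2m}$. For $\alpha\ge d-m$, parts (i) and (ii) give $\beta=\alpha-1$. For $m=1$, part (iv) reads $\beta\ge\alpha(d-2)/(d-1)$. The first term of the maximum in (iv) dominates exactly when $\alpha\le j(d-j)/m$, which gives the piecewise bounds of [BEH] for $m>1$.

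### Previous work

Part (i) goes back to Mattila [Ma] and Sjölin [Sj]. The elliptic analogues of (ii), (iii) and (iv) are due to Du [Du], Erdoğan [Er] and Du–Zhang [DZ], respectively. The proof in [BEH] runs as follows.

- Part (ii) uses Du's theorem as a black box.
- Part (iv) uses multilinear restriction, a narrow version of hyperbolic decoupling [BD2], and the Du–Zhang induction with several layers of pigeonholing.
- Part (iii) imports the central decomposition from Lee's proof of the Lee–Vargas bilinear theorem [Le, Va]. This rests on the wave packet and incidence argument of Wolff and Tao [Wo, Ta]. One induction on scales inserts the weight, and a second passes to the linear estimate using geometry from [Ba].

Cao, Li, Miao and Pang [CLMP] recover (i) and (iv), also by the Du–Zhang method, within a theory for general quadratic manifolds. Kim [Ki] gives a weighted $L^2$ treatment of the elliptic Du–Zhang estimate through refined decoupling. I know of no other proof of (iii).

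### What is new

The exponents are those of [BEH]. The contribution is the proof.

1. The weighted bilinear estimate (Proposition 4) is proved from scratch, with no wave packet decomposition, incidence count, pigeonholing or induction on scales. The key is the crossed Cauchy–Schwarz step (5), which to my knowledge is new.
2. One induction proves both (iii) and (iv). It follows the broad–narrow scheme of [BG, DZ], but duality turns each decoupled term into a new weight. This removes all the dyadic pigeonholing.
3. The geometry of the indefinite form reduces to two observations (Lemma 6). A set with nearly null differences is nearly a Lipschitz graph over $\mathbb R^m$. Every subspace meets $\{\xi^-=0\}$ in codimension at most $m$.

### Quoted results

Beyond textbook Fourier analysis we use two general theorems, **and only for (iv)**. Both also underlie [BEH].

**Theorem A** (multilinear restriction [BCT, §5]; see [Be, Theorem 1.2]). *Let $3\le k\le d$. Let $S_1,\dots,S_k\subset\mathbb R^n$ be compact cubes such that any points $\xi_i\in S_i$ are affinely independent; equivalently, the normals $(-2M\xi_i,1)$ are linearly independent. Then for $g_i\in L^2(S_i)$, $R\ge1$ and $\varepsilon>0$,*
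$$\int_{[-R,R]^d}\prod_i|Eg_i|^{2/(k-1)}\lesssim R^\varepsilon\prod_i\|g_i\|_2^{2/(k-1)}.$$

**Theorem B** (elliptic decoupling [BD1, Theorem 1.1]). *Let $\ell\ge1$, $p=2(\ell+2)/\ell$, $K\ge1$ and $\varepsilon>0$. Let $u_i$ be points in a fixed ball of $\mathbb R^\ell$, with $O(1)$ of them in any ball of radius $1/K$. If $G_i$ are Schwartz functions on $\mathbb R^{\ell+1}$ with Fourier support in $\{(u,\lambda):|u-u_i|\lesssim K^{-1},\ |\lambda-|u|^2|\lesssim K^{-2}\}$, then*
$$\Big\|\sum_iG_i\Big\|_p^2\lesssim K^\varepsilon\sum_i\|G_i\|_p^2.$$

Parts (i)–(iii), with the obvious monotonicity in $\alpha$, determine $\beta$ for all $\alpha$ when $m=\lfloor (d-1)/2\rfloor$. Those sharp results therefore need neither theorem.

## 2. Reduction to weights, and part (i)

Points of $\mathbb R^d$ are written $z=(x,t)$, and frequencies $(\xi,\lambda)$. The *spectrum* of a function is the support of its Fourier transform. We write $\langle z\rangle=1+|z|$, and $B_\rho$ denotes an arbitrary ball of radius $\rho$. For a cube $S$, $cS$ is its closed concentric dilate. Implicit constants may depend on $d,\alpha,\varepsilon$ and on fixed cubes $S_i$.

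Fix a Schwartz function $\phi$ with spectrum in the unit ball and $|\phi|\ge1$ on $[-\frac12,\frac12]^d$. For a cube $B$ with centre $z_B$ and side $s$, put $\phi_B(z)=\phi((z-z_B)/s)$.

Let $\mathcal F_R(S)$ be the space of $F\in L^2(\mathbb R^d)$ with $\widehat F=0$ outside
$$\{(\xi,\lambda):\ \xi\in S,\ |\lambda-Q(\xi)|\le1/R\},$$
and let $\mathcal F_R=\mathcal F_R([-1,1]^n)$. These spaces are translation invariant. We write $F_S$ for the Fourier projection of $F$ to $S\times\mathbb R$.

An *$\alpha$-weight* is a measurable function $w:\mathbb R^d\to[0,1]$ with $\int_{B_\rho}w\le\rho^\alpha$ for all $\rho\ge1$.

We use the following classical form of the uncertainty principle, due to Plancherel–Pólya and Peetre.

**Lemma 2.** *Let $G$ be a bounded function on $\mathbb R$ or $\mathbb R^d$ with spectrum in a ball of radius $O(1)$. If $0<s\le1$ or $s=2$, then for every $z$,*
$$\sup_y\ \langle y\rangle^{-d-1}|G(z+y)|^s\lesssim_s\int\langle y\rangle^{-d-1}|G(z+y)|^s\,dy .$$

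*Proof.* Let $s\le 1$. After a modulation, $G=G*\varphi$ for a fixed Schwartz function $\varphi$. Put $\kappa=(d+1)/s$ and $H(y)=\langle y\rangle^{-\kappa}|G(z+y)|$. Since $\langle y\rangle^{-\kappa}|\varphi(y-y')|\lesssim\langle y'\rangle^{-\kappa}$, we have $\|H\|_\infty\lesssim\int H\le\|H\|_\infty^{1-s}\int H^s$. This is the claim. For $s=2$, apply the case $s=1$ to $G^2$. ∎

**Lemma 3.** *Suppose that for every $\varepsilon>0$, uniformly in $R\ge1$, $F\in\mathcal F_R$ and $\alpha$-weights $w$,*
$$\int|F|^2w\lesssim R^{-\gamma+\varepsilon}\|F\|_2^2.\tag{2}$$
*Then $\beta\ge\alpha-1+\gamma$.*

*Proof.* Let $0<I_\alpha(\mu)<\infty$. Put $V(z)=\int|z-z'|^{-\alpha}d\mu(z')$ and $d\mu'=d\mu/V$. On any ball $B_\rho$ we have $V\ge(2\rho)^{-\alpha}\mu(B_\rho)$, so $\mu'(B_\rho)\le(2\rho)^\alpha$. Hence
$$w(y)=R^\alpha\int\langle y-Rz\rangle^{-d-1}d\mu'(z)$$
is a bounded multiple of an $\alpha$-weight.

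Let $g\in L^2$ be supported in the unit ball. Put $F(x,t)=\phi(0,t/R)Eg(x,t)$. Then $F\in\mathcal F_R$, and $\|F\|_2^2\lesssim R\|g\|_2^2$ by Plancherel. Cauchy–Schwarz, Lemma 2 and (2) give
$$\Big|\int Eg(Rz)\,d\mu\Big|^2\lesssim I_\alpha(\mu)\int|F(Rz)|^2d\mu'\lesssim I_\alpha(\mu)R^{-\alpha}\int|F|^2w\lesssim I_\alpha(\mu)R^{1-\alpha-\gamma+\varepsilon}\|g\|_2^2 .$$
For the first inequality we take $\phi$, as we may, with $|\phi|\ge1$ on all of $[-1,1]^d$. Duality in $g$ gives (1). ∎

**Proof of (i).** Since $w\le1$, (2) holds with $\gamma=0$. Thus $\beta\ge\alpha-1$.

Let $b=\min(\alpha,n/2)$, and let $\chi\in C_c^\infty(\mathbb R^n)$ majorize the indicator of the unit ball. By stationary phase, $|E\chi(z)|\lesssim\langle z\rangle^{-n/2}\le|z|^{-b}$. So the left side of (1) is at most
$$\iint E\chi(R(z-z'))\,d\mu(z)\,d\mu(z')\lesssim R^{-b}I_\alpha(\mu).$$

Finally, the uniform probability measure on $B(0,\frac1{10R})$ has energy $O(R^\alpha)$ and makes the left side of (1) comparable to $1$. Hence $\beta\le\alpha$. ∎

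## 3. The example: part (ii)

We verify directly the example behind [BEH]. It combines null directions as in [RVV] with the lattice construction of [Bo, Du]. Put
$$D=d-2m,\qquad\vartheta=\max(d-m-\alpha,0)\in[0,1],\qquad N=R^{\vartheta/(2D)}.$$
After a rotation,
$$Q(\xi)=2\xi_1\cdot\xi_2+\xi_3^2+|\xi_4|^2\quad\text{on }\mathbb R^m\times\mathbb R^m\times\mathbb R\times\mathbb R^{D-2}.$$
Block 4 is absent if $D=2$, and blocks 3 and 4 are absent if $D=1$. For a small constant $c>0$, define $\Omega\subset\mathbb R^n$ and $X\subset B(0,3R)$ as follows.

| block | condition on $\xi\in\Omega$ | condition on $(x,t)\in X$ |
|---|---|---|
| 1 | $\lvert\xi_1\rvert\le c/R$ | $\lvert x_1\rvert\le R$ |
| 2 | $\lvert\xi_2\rvert\le c$ | $\lvert x_2\rvert\le1$ |
| 3 | $\lvert\xi_3\rvert\le cR^{-1/2}$ | $\lvert x_3\rvert\le R^{1/2}$ |
| 4 | $\lvert\xi_4\rvert\le c$, $\operatorname{dist}(\xi_4,N^{-1}\mathbb Z^{D-2})\le c/R$ | $\lvert x_4\rvert\le R$, $\operatorname{dist}(x_4,2\pi N\mathbb Z^{D-2})\le1$ |
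| time | | $\lvert t\rvert\le R$, $\operatorname{dist}(t,2\pi N^2\mathbb Z)\le1$ |

Then $z\cdot\Gamma(\xi)\in2\pi\mathbb Z+O(c)$ on $X\times\Omega$, and $|X||\Omega|\sim R/N^2$.

We claim that $|X\cap B_\rho|\lesssim\rho^\alpha$ for $1\le\rho\le R$. If $D=1$, then
$$|X\cap B_\rho|\lesssim\rho^m(1+\rho R^{-\vartheta})\lesssim\rho^{m+1-\vartheta}\le\rho^\alpha.$$
If $D\ge2$, then
$$|X\cap B_\rho|\lesssim\rho^m\min(\rho,R^{1/2})(1+\rho/N)^{D-2}(1+\rho/N^2).$$
For $\rho\le N^2$ this is $\lesssim\rho^{d-m-1}\le\rho^\alpha$. For $\rho\ge N^2$, use $\min(\rho,R^{1/2})\le\rho^{1-\vartheta}R^{\vartheta/2}=\rho^{1-\vartheta}N^D$ to bound it by $O(\rho^{d-m-\vartheta})=O(\rho^\alpha)$.

Let $\mu$ be the image of $1_X\,dz$ under $z\mapsto z/(3R)$. The claim gives $I_\alpha(\mu)\lesssim R^\alpha|X|\log R$. Also $|\widehat\mu(3R\Gamma(\xi))|\ge|X|/2$ on $\Omega$. Thus (1) forces
$$R^{1-\vartheta/D}\sim|X||\Omega|\lesssim R^{\alpha-b}\log R .$$
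Letting $R\to\infty$ gives $b\le\alpha-1+\vartheta/D$. ∎

## 4. The weighted bilinear estimate

Call a pair of cubes $S_1,S_2\subset[-1,1]^n$ *separated* if
$$(\eta-\xi)\cdot M(\eta-\xi')\ne0\qquad\text{for all }\xi,\xi'\in2S_1,\ \eta\in2S_2 .$$
By compactness, this quantity is then bounded away from zero.

**Proposition 4.** *Let $\alpha>d/2$ and let $S_1,S_2$ be separated. For all $R\ge1$, $F\in\mathcal F_R(S_1)$, $G\in\mathcal F_R(S_2)$ and $\alpha$-weights $w$,*
$$\int w^{1/2}|FG|\lesssim R^{(2\alpha-d-2)/4}\|F\|_2\|G\|_2 .$$

*Proof.* We may assume that $w$ has compact support and that $R$ is a power of $2$. The left side is an inner product $\langle\nu F,G\rangle$ with $|\nu|^2=w$.

**Step 1: $TT^*$ and dyadic decomposition, as in the Stein–Tomas argument.** Choose $\chi\in C_c^\infty(\frac32S_2)$ with $\chi\ge1_{S_2}$. Choose $a$ on $\mathbb R$ with $\widehat a\in C_c^\infty$ and $\widehat a\ge1_{[-1,1]}$. The kernel $a(t/R)E\chi(x,t)$ has Fourier transform
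$$(2\pi)^nR\,\widehat a\big(R(\lambda-Q(\xi))\big)\chi(\xi).$$
This is nonnegative, and is at least $R$ on the spectrum of $G$. Therefore
$$|\langle\nu F,G\rangle|^2\le R^{-1}\|G\|_2^2\ \big\langle(a(t/R)E\chi)*(\nu F),\,\nu F\big\rangle .$$

The function $h=1-(1-a/a(0))^n$ is Schwartz, has compact spectrum, and equals $1+O(|t|^n)$. Put $h_\rho(t)=h(t/\rho)$ for dyadic $1\le\rho<R$, and put $h_{1/2}=0$, $h_R=1$. The functions
$$a_\rho(t)=a(t/R)\big(h_\rho(t)-h_{\rho/2}(t)\big),\qquad\rho=1,2,4,\dots,R,$$
sum to $a(t/R)$. Each has spectrum in $[-C/\rho,C/\rho]$ and satisfies $\|a_\rho\|_1\lesssim\rho$. For $\rho>1$ and every $N$,
$$|a_\rho(t)|\lesssim_N|t/\rho|^n\langle t/\rho\rangle^{-N}.\tag{3}$$

Let $\Lambda_\rho=\langle(a_\rho E\chi)*(\nu F),\nu F\rangle$. Since $\alpha>d/2$, the proposition follows by summing a geometric series once we show
$$|\Lambda_\rho|\lesssim\rho^{\alpha-d/2}\|F\|_2^2 .\tag{4}$$
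Plancherel gives $|\Lambda_\rho|\lesssim\rho\|F\|_2^2$, so we may assume that $\rho$ exceeds a large constant. Put $\delta=\rho^{-1/2}$.

**Step 2: frequency decomposition.** Below, $\xi,\xi'$ range over $\delta\mathbb Z^n\cap2S_1$ and $\eta$ ranges over $\delta\mathbb Z^n\cap2S_2$. Write $F=\sum_\xi F_\xi$, where $F_\xi=F_{\xi+[0,\delta)^n}$. Take $\psi\in C_c^\infty(\mathbb R^n)$ whose integer translates sum to $1$, and write
$$a_\rho E\chi=\sum_\eta J_\eta,\qquad J_\eta=a_\rho\,E\big(\chi\,\psi((\cdot-\eta)/\delta)\big).$$
We have $z\cdot\Gamma(\eta+\delta\omega)=z\cdot\Gamma(\eta)+\delta(x+2tM\eta)\cdot\omega+(t/\rho)Q(\omega)$. Integration by parts in $\omega$ and (3) give
$$|J_\eta(z)|\lesssim P_\eta(z):=\delta^n|t/\rho|^n\Delta_\eta(z)^{-2d-3},\qquad\Delta_\eta(z):=\langle t/\rho\rangle\,\langle\delta(x+2tM\eta)\rangle .$$

Next fix a Schwartz function $\varphi$ with $\widehat\varphi=1$ on a large ball about the origin. For $\zeta\in\delta\mathbb Z^d$ put
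$$\nu_\zeta(z)=\int\nu(z-y/\delta)\,\varphi(y)\,e^{i\zeta\cdot y/\delta}dy,\qquad\text{so that}\qquad\widehat{\nu_\zeta}=\widehat\nu\ \widehat\varphi((\cdot-\zeta)/\delta).$$
Let $\zeta(\xi,\eta)\in\delta\mathbb Z^d$ be obtained from $\Gamma(\eta)-\Gamma(\xi)$ by rounding down the last coordinate.

The spectra of $F_\xi$ and $J_\eta$ lie within $O(\delta)$ of $\Gamma(\xi)$ and $\Gamma(\eta)$, respectively. So $\nu F_\xi$ and $\nu_{\zeta(\xi,\eta)}F_\xi$ have the same Fourier transform on the spectrum of $J_\eta$. This gives the exact identity
$$\Lambda_\rho=\sum_{\xi,\xi',\eta}\iint J_\eta(z'-z)\ \nu_{\zeta(\xi,\eta)}(z)F_\xi(z)\ \overline{\nu_{\zeta(\xi',\eta)}(z')F_{\xi'}(z')}\,dz\,dz'.$$

**Step 3: crossed Cauchy–Schwarz.** Pair each factor $\nu$ with the factor $F$ at the *other* point. That is, apply Cauchy–Schwarz to
$$|\nu_{\zeta(\xi,\eta)}(z)F_{\xi'}(z')|\cdot|\nu_{\zeta(\xi',\eta)}(z')F_\xi(z)|.$$
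Since $P_\eta$ is even, the two resulting sums are equal. Hence
$$|\Lambda_\rho|\lesssim\sum_{\zeta,\xi'}\iint|\nu_\zeta(z)|^2\ \Pi_\zeta(z'-z)\ |F_{\xi'}(z')|^2dz\,dz',\qquad\Pi_\zeta:=\sum_{(\xi,\eta):\ \zeta(\xi,\eta)=\zeta}P_\eta .\tag{5}$$

We now show that $\Pi_\zeta$ is concentrated near a hyperplane, while $|F_{\xi'}|$ varies slowly in a direction transverse to it. This transversality is the same geometric fact that underlies [Ta, Le, Va].

**Step 4: the hyperplane.** Fix $\zeta=\zeta(\xi_0,\eta_0)$. Put $e=\eta_0-\xi_0$ and
$$L(x,t)=e\cdot(x+2tM\eta_0).$$
Every pair $(\xi,\eta)$ occurring in $\Pi_\zeta$ has $\eta-\xi=e$, so each $\eta$ occurs at most once. For these pairs $Q(\eta)-Q(\xi)=2e\cdot M\eta-Q(e)$, and so $|2e\cdot M(\eta-\eta_0)|\le\delta$. It follows that $\langle\delta L(z)\rangle\lesssim\Delta_\eta(z)$. Clearly also $\langle z/\rho\rangle\lesssim\Delta_\eta(z)$.

For $t\neq0$ the points $2\delta tM\eta$ lie in a lattice of spacing $2|t|/\rho$ in $\mathbb R^n$. Thus
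$$|t/\rho|^n\sum_\eta\Delta_\eta(z)^{-d}\lesssim\langle t/\rho\rangle^{-d}\big(|t/\rho|^n+1\big)\lesssim1 .$$
Splitting the exponent as $2d+3=2+(d+1)+d$, we obtain
$$\Pi_\zeta(z)\lesssim\delta^n\langle\delta L(z)\rangle^{-2}\langle z/\rho\rangle^{-d-1}.\tag{6}$$

**Step 5: averaging across the hyperplane.** Fix $\xi'$ and put $v=(-2M\xi',1)$. On the spectrum of $F_{\xi'}$,
$$(\omega,\lambda)\cdot v=Q(\omega-\xi')-Q(\xi')+O(1/R)=-Q(\xi')+O(1/\rho).$$
So Lemma 2, applied on a line, gives
$$|F_{\xi'}(z')|^2\lesssim\int_{\mathbb R}|F_{\xi'}(z'+\rho sv)|^2\langle s\rangle^{-d-1}ds .$$
Insert this in (5) and change variables, moving the average onto $\Pi_\zeta$. By separation, $|L(v)|=2|(\eta_0-\xi_0)\cdot M(\eta_0-\xi')|\gtrsim1$. Using (6), $\delta\rho=1/\delta$ and $\langle z/\rho\rangle\lesssim\langle z/\rho-sv\rangle\langle s\rangle$, we get
$$\int\Pi_\zeta(z-\rho sv)\langle s\rangle^{-d-1}ds\lesssim\delta^n\langle z/\rho\rangle^{-d-1}\int\Big\langle\delta L(z)-\frac{sL(v)}\delta\Big\rangle^{-2}ds\lesssim\delta^d\langle z/\rho\rangle^{-d-1}.$$
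This bound depends on neither $\zeta$ nor $\xi'$. Therefore
$$|\Lambda_\rho|\lesssim\delta^d\iint\Big(\sum_\zeta|\nu_\zeta(z)|^2\Big)\Big\langle\frac{z-z'}\rho\Big\rangle^{-d-1}\Big(\sum_{\xi'}|F_{\xi'}(z')|^2\Big)dz\,dz'.\tag{7}$$

Up to a constant, the numbers $\nu_\zeta(z)$ are the Fourier coefficients of the $2\pi\mathbb Z^d$-periodization of $y\mapsto\nu(z-y/\delta)\varphi(y)$. By Parseval and Cauchy–Schwarz,
$$\sum_\zeta|\nu_\zeta(z)|^2\lesssim\int w(z-y/\delta)|\varphi(y)|\,dy .$$
Every translate of $w$ is an $\alpha$-weight, so the $z$-integral in (7) is $O(\rho^\alpha)$. As $\sum_{\xi'}\|F_{\xi'}\|_2^2=\|F\|_2^2$, this proves (4). ∎

## 5. The weighted multilinear estimate

This section is needed only for (iv). Call cubes $S_1,\dots,S_k\subset[-1,1]^n$ *transverse* if any points $\xi_i\in2S_i$ are affinely independent.

**Proposition 5.** *Let $3\le k\le d$ and let $S_1,\dots,S_k$ be transverse. For all $R\ge1$, $F_i\in\mathcal F_R(S_i)$ and $\alpha$-weights $w$,*
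$$\int w^{1/k}\prod_i|F_i|^{2/k}\lesssim R^{\alpha/k-1+\varepsilon}\prod_i\|F_i\|_2^{2/k}.$$

*Proof.* For bounded $R$ this is Hölder's inequality, so let $R$ be large. Let $B$ be a cube of side $R$, translated to be centred at $0$. Then $H_i=\phi_BF_i$ belongs to $\mathcal F_{R/C}(2S_i)$.

In the Fourier inversion formula for $H_i$, substitute $\lambda=Q(\xi)+s$ and expand $e^{its}$ in its Taylor series. This gives, on $B$,
$$|F_i|\le\sum_{j\ge0}\frac{|Eg_{ij}|}{j!},\qquad g_{ij}(\xi)=\int_{|s|\le C/R}(Rs)^j\,\widehat{H_i}(\xi,Q(\xi)+s)\,ds .$$
By Cauchy–Schwarz, $\|g_{ij}\|_2\lesssim C^jR^{-1/2}\|H_i\|_2$. Since $2/(k-1)\le1$, we may apply Theorem A term by term. With Hölder's inequality this yields
$$\int_Bw^{1/k}\prod_i|F_i|^{2/k}\le\Big(\int_Bw\Big)^{\frac1k}\Big(\int_B\prod_i|F_i|^{\frac2{k-1}}\Big)^{\frac{k-1}k}\lesssim R^{\alpha/k-1+\varepsilon}\prod_i\|\phi_BF_i\|_2^{2/k}.$$
Sum over a tiling by such cubes, using Hölder's inequality and $\sum_B|\phi_B|^2\lesssim1$. ∎

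## 6. One induction for (iii) and (iv)

For $\alpha\le d/2$, part (iii) follows from (i). So in case (iii) we assume $\alpha>d/2$. Choose parameters, and define *good* $k$-tuples of cubes, as follows.

| case | $k$ | $\ell$ | "good" means | $\gamma$ |
|---|---|---|---|---|
| (iii) | $2$ | $0$ | separated | $\frac{d+2-2\alpha}4$ |
| (iv) | $d-j$ | $k-m-2$ | transverse | $\min\{1-\frac\alpha k,\ \frac{d-m-\alpha}{k-m}\}$ |

In case (iv), $\ell\ge d-2m-1\ge0$ and $k\ge3$. Put $r=(\ell+2)/2$ and $p=2(\ell+2)/\ell$, with $p=\infty$ if $\ell=0$. In both cases
$$\frac1r+\frac2p=1,\qquad1\le r\le k,\qquad2\gamma\le\frac{d-m-\alpha}r .\tag{8}$$
In case (iii) the last inequality is exactly the hypothesis $2m\le d-2$.

The lower bound to be proved is $\beta\ge\alpha-1+\gamma$. By Lemma 3 it suffices to prove (2). Propositions 4 and 5 say that for good tuples,
$$\int w^{1/k}\prod_{i=1}^k|F_i|^{2/k}\lesssim R^{-\gamma+\varepsilon}\prod_{i=1}^k\|F_i\|_2^{2/k}.\tag{9}$$

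Fix $\varepsilon>0$ and a large integer $K$, to be chosen independently of $R$. From now on, every dependence of a constant on $K$ is displayed. Divide $[-1,1]^n$ into *caps* $\tau$, cubes of side $2K^{-1}$. Divide these into *subcaps* $\theta$, cubes of side $2K^{-d}$.

### 6.1. Narrow sets

Call $P\subset[-1,1]^n$ *narrow* if there is an $\ell$-dimensional subspace $U\subset\{\xi^-=0\}$ such that the orthogonal projection of $P$ to $U^\perp$ can be covered by $C_dK^m$ balls of radius $1/K$. Here $C_d$ is a sufficiently large dimensional constant.

**Lemma 6.** *Every nonempty family of subcaps either contains a good $k$-tuple or has a narrow set $P$ of centres.*

*Proof.* *Case (iii).* If two centres satisfy $|Q(\xi-\eta)|>K^{-2}$, then their subcaps are separated, because moving the points by $O(K^{-d})$ causes an error $O(K^{-d})$. Otherwise
$$|\xi^+-\eta^+|\le|\xi^--\eta^-|+1/K\qquad\text{for all }\xi,\eta\in P.$$
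So the part of $P$ above any $1/K$-cube of $\mathbb R^m$ has diameter $O(1/K)$, and $P$ is narrow.

*Case (iv).* Choose points of $P$ successively, each at distance more than $1/K$ from the affine span of its predecessors. If we obtain $k$ points, then
$$|(\xi_2-\xi_1)\wedge\dots\wedge(\xi_k-\xi_1)|\ge K^{1-d}.$$
This stays nonzero under perturbations of size $O(K^{-d})$, so the subcaps are transverse.

Otherwise $P$ lies within $1/K$ of a translate of a subspace $V$ of dimension $k-2=\ell+m$. The intersection $V\cap\{\xi^-=0\}$ contains an $\ell$-dimensional subspace $U$. The projection of $V$ to $U^\perp$ has dimension $m$, so $P$ is narrow. ∎

The next lemma is the narrow decoupling inequality of [BD2, BEH] in the form we need.

**Lemma 7.** *Suppose that points $\xi_\tau\in\tau$, one for each cap in some family, form a narrow set. Let $G_\tau$ be Schwartz functions with spectra in $\{|\xi-\xi_\tau|\lesssim K^{-1},\ |\lambda-Q(\xi)|\lesssim K^{-2}\}$. Then*
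$$\Big\|\sum_\tau G_\tau\Big\|_p^2\lesssim K^{m/r+\varepsilon}\sum_\tau\|G_\tau\|_p^2 .$$

*Proof.* If $\ell=0$, there are $O(K^m)$ terms and this is Cauchy–Schwarz. Let $\ell\ge1$. Tile $U^\perp$ by $1/K$-cubes $b$. Let $G_b$ be the sum of those $G_\tau$ for which $\xi_\tau$ projects into $b$. There are $O(K^m)$ nonempty groups.

Take smooth Fourier multipliers $T_b$ in the $U^\perp$ variable, adapted to bounded dilates of $b$, with $T_bG_b=G_b$. The map $(f_b)\mapsto\sum T_bf_b$ has norm $O(1)$ from $\ell^2(L^2)$ to $L^2$, and norm $O(K^{m/2})$ from $\ell^2(L^\infty)$ to $L^\infty$. By interpolation,
$$\Big\|\sum_bG_b\Big\|_p^2\lesssim K^{m/r}\sum_b\|G_b\|_p^2 .$$

Write $\xi=u+u'$ with $u\in U$ and $u'\in U^\perp$. Since $Mu=u$, we have $Q(\xi)=|u|^2+Q(u')$. On the spectra of the functions in one group, $Q(u')$ is a single affine function up to $O(K^{-2})$. Remove this affine function by a shear and a modulation.

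The $U$-components of the points $\xi_\tau$ in the group have $O(1)$ members in any $1/K$-ball. So Theorem B applies on every translate of $U\times\mathbb R$. Integrating over $U^\perp$ and using Minkowski's inequality gives $\|G_b\|_p^2\lesssim K^\varepsilon\sum\|G_\tau\|_p^2$, summed over the group. ∎

### 6.2. The inductive quantity

Let $\mathcal W$ be the class of measurable $w\ge0$, not necessarily bounded, with
$$\int_{B_\rho}w^r\le\rho^\alpha\qquad\text{for all }\rho\ge K^2 .$$
It contains all $\alpha$-weights. Let $A(R)$ be the least constant such that
$$\int|F|^2w\le A(R)\|F\|_2^2\qquad(F\in\mathcal F_R,\ w\in\mathcal W).$$

Fix such $F$ and $w$. Tile $\mathbb R^d$ by cubes $q$ of side $K^2$, and put $a_q=\|w\|_{L^r(q)}$. By Hölder's inequality and the definition of $\mathcal W$,
$$\int|F|^2w\le\sum_qa_q\|F\|_{L^p(q)}^2,\qquad\sum_{q\cap B_\rho\ne\emptyset}a_q^r\le(\rho+dK^2)^\alpha\quad(\rho>0).\tag{10}$$
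In particular $a_q\lesssim_K1$. Bernstein's inequality gives $\|F\|_{L^p(q)}\lesssim\|\phi_qF\|_2$, so $A(R)\lesssim_K1$ for all $R\ge1$.

Now let $R\ge K^2$. We claim that for every $q$,
$$\|F\|_{L^p(q)}^2\le CK^{m/r+\varepsilon}\sum_\tau\|\phi_qF_\tau\|_p^2+C_K\sum_{(\theta_1,\dots,\theta_k)\text{ good}}\ \prod_{i=1}^k\|F_{\theta_i}\|_{L^\infty(q)}^{2/k}.\tag{11}$$

Let $h=\max_\tau\|F_\tau\|_{L^\infty(q)}$, and call $\tau$ *significant* if $\|F_\tau\|_{L^\infty(q)}\ge K^{-2d}h$. In each significant cap choose a subcap $\theta$ with $\|F_\theta\|_{L^\infty(q)}\gtrsim_Kh$. If the chosen subcaps contain a good tuple, the second term bounds the left side, since $\|F\|_{L^p(q)}\lesssim_Kh$.

Otherwise their centres form a narrow set by Lemma 6. Then Lemma 7, with $G_\tau=\phi_qF_\tau$, handles the significant caps. The other caps contribute at most $K^nK^{-2d}h|q|^{1/p}\le h$ to the $L^p(q)$ norm, and $h\lesssim\max_\tau\|\phi_qF_\tau\|_p$ by Bernstein's inequality. This proves (11).

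We multiply (11) by $a_q$ and sum over $q$.

### 6.3. The broad term

By (10) and $k\ge r$, the function $W=\sum_qa_q^k1_q$ is $O_K(1)$ times an $\alpha$-weight. By Lemma 2, for every $z\in q$,
$$a_q\prod_i\|F_{\theta_i}\|_{L^\infty(q)}^{2/k}\lesssim_K\int W(z)^{1/k}\prod_i|F_{\theta_i}(z+y_i)|^{2/k}\ \prod_i\frac{dy_i}{\langle y_i\rangle^{d+1}} .$$
Integrate over $z\in q$, sum over $q$, and apply (9) to the translates $F_{\theta_i}(\cdot+y_i)$. There are $O_K(1)$ good tuples. So the second term of (11) contributes at most $C_KR^{-\gamma+\varepsilon}\|F\|_2^2$.

### 6.4. The narrow term

We claim that for every cap $\tau$ and every $G\in\mathcal F_R(\tau)$,
$$\sum_qa_q\|G\|_{L^p(q)}^2\lesssim K^{(\alpha-d)/r}A(R/K^2)\|G\|_2^2 .\tag{12}$$
By duality on each $q$, there is a function $w'\ge0$ with
$$\|w'\|_{L^r(q)}=a_q,\qquad a_q\|G\|_{L^p(q)}^2\le2\int_q|G|^2w'.$$

Let $c$ be the centre of $\tau$, and put $T(x,t)=(Kx-2K^2tMc,\ K^2t)$. For $\xi=c+\omega/K$,
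$$(\xi,Q(\xi)+s)\cdot T(x,t)=(\omega,Q(\omega)+K^2s)\cdot(x,t)+Kc\cdot x-K^2Q(c)\,t .$$
So $G\circ T$ is a modulation of a member of $\mathcal F_{R/K^2}$.

We have $\det T=K^{d+1}$, and $T(B_\rho)$ is covered by $O(K)$ balls of radius $K\rho$. Thus (10) gives, for $\rho\ge K^2$,
$$\int_{B_\rho}(w'\circ T)^r\lesssim K^{-d-1}\cdot K\cdot(K\rho)^\alpha=K^{\alpha-d}\rho^\alpha .$$
Hence $w'\circ T$ is $O(K^{(\alpha-d)/r})$ times a member of $\mathcal W$. The ratio $\int|G|^2w'\big/\int|G|^2$ is unchanged when both functions are composed with $T$. This proves (12).

Since $\phi$ decays rapidly and $p\ge2$,
$$\|\phi_qF_\tau\|_p^2\lesssim\sum_{y\in\mathbb Z^d}\langle y\rangle^{-d-1}\|F_\tau(\cdot+K^2y)\|_{L^p(q)}^2 .$$
Apply (12) to these translates and use $\sum_\tau\|F_\tau\|_2^2=\|F\|_2^2$. The first term of (11) then contributes at most
$$CK^{\varepsilon-(d-m-\alpha)/r}A(R/K^2)\|F\|_2^2.$$

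### 6.5. Conclusion

By (8), we have shown that for $R\ge K^2$,
$$A(R)\le CK^{\varepsilon-2\gamma}A(R/K^2)+C_KR^{-\gamma+\varepsilon},$$
where $C$ does not depend on $K$. For $\widetilde A(R)=R^{\gamma-\varepsilon}A(R)$ this reads
$$\widetilde A(R)\le CK^{-\varepsilon}\widetilde A(R/K^2)+C_K .$$
Choose $K$ so large that $CK^{-\varepsilon}\le\frac12$. Since $\widetilde A$ is bounded on $[1,K^2]$, it is bounded on $[1,\infty)$. This proves (2), and hence (iii) and (iv). The proof of Theorem 1 is complete. ∎
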